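\documentclass[final,3p,times]{elsarticle}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\sech}{\operatorname{sech}}
\newcommand{\gd}{\operatorname{gd}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\biboptions{sort&compress}

\begin{document}

\begin{frontmatter}

\title{Projected DKP spin-1 sectors in $(2+1)$-dimensional stationary spacetimes:
Sharp mass gap, exceptional-state counting, and twin splitting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the twin irreducible spin-1 Duffin--Kemmer--Petiau (DKP) equations on $(2+1)$-dimensional stationary spacetimes of arbitrary spatial geometry, redshift, and rotation. If the time slices are spacelike and the spatial metric is complete, every bound state has a real frequency with $|\omega|\ge M\inf N$, where $N$ is the norm of the timelike Killing vector. Equality holds exactly for the states missed by the master variable. They require constant $N$ and are twisted holomorphic one-forms. For localized rotation we count them in terms of the genus, the conformal type of the ends, and the gravitomagnetic fluxes. A nonconstant redshift moves them within an explicit interval. For constant $N$, the Darboux map and the equality of scattering probabilities hold without spatial symmetry. Finally, we solve a rotating hyperbolic wormhole exactly. Rotation splits the twin sectors and creates quasinormal modes independent of the angular number. Above a critical rotation, one twin loses its entire exceptional branch, while its master equation acquires a spurious one.
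\end{abstract}

\end{frontmatter}

\section{Introduction}

In $2+1$ dimensions, the spin-1 sector of the Duffin--Kemmer--Petiau (DKP) theory~\cite{DKP} can be written with $3\times3$ matrices in two inequivalent ways. Castro~\cite{Castro} identified these twin representations with the two signs of the self-dual vector equation~\cite{TPvN} and reexamined the static hyperbolic wormhole of Ref.~\cite{AP477}. He found one bound state at $\omega=M$ for each angular number, none of which is seen by the master equation. He also showed that a Darboux map relates the remaining master and circular spectra, and that the twins are degenerate. These results were obtained by separating variables in one metric, which has neither redshift nor rotation.

Related structures are known in other settings. Harmonic one-forms give infinitely many modes at the mass frequency in Maxwell--Chern--Simons theory on a disk~\cite{Bal94}, and they also occur in electromagnetism on noncompact static spaces~\cite{Carrion}. On compact Sasakian three-manifolds, the Killing component of a curl eigenfield obeys a scalar equation, and the eigenfields for which it vanishes are holomorphic sections~\cite{PSS}. Massive vectors on warped black holes reduce to scalars of shifted mass~\cite{Warped}. Magnetic zero modes of spinors are counted by the Aharonov--Casher theorem~\cite{AC,Fialova}, and analogous zero modes of a magnetic curl operator were noted recently in Ref.~\cite{Bal26}. Vector bosons have also been studied in a uniformly rotating frame of static wormholes~\cite{GD}. To our knowledge, three questions remain open. In which Lorentzian backgrounds does the exceptional branch exist, and how many states does it contain? How much of the Darboux correspondence survives without symmetry? What happens when the twins are not degenerate, the case left for future work in Ref.~\cite{Castro}?

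We approach these questions through a local identity that writes the DKP energy and charge densities in terms of the sum and the difference of two nonnegative quantities. The argument is of Bogomolny type~\cite{Bogomolny} and needs no separation of variables, curvature condition, or slow-rotation expansion.

We find that the exceptional states are the equality case of a general mass-gap inequality. For localized rotation their number is given by a Riemann--Roch formula in which the mass plays the role of a charge and frame dragging that of a magnetic flux. The branch of Ref.~\cite{Castro} survives a redshift of finite size, although it moves strictly above the lower bound. The Darboux correspondence extends to every background of constant redshift in the class considered. For a rotating version of the wormhole we obtain all bound states, the transmission probability, and the quasinormal modes (QNMs) in closed form.

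Section~\ref{sec:projected} sets up the field equations. Section~\ref{sec:gap} contains the mass gap, the counting formula, and the effect of redshift. The Darboux factorization is derived in Sec.~\ref{sec:darboux} and applied to the rotating wormhole in Sec.~\ref{sec:wormhole}. We conclude in Sec.~\ref{sec:conclusions}.

\section{Projected DKP spin-1 sector in a stationary background}
\label{sec:projected}

Let $\sigma=\pm1$ label the twin representations and let $M>0$. The frame components of the projected vector $W$ are the three components of the DKP spinor, up to constant phases. In terms of $W$, the equation $(i\beta^\mu\nabla_\mu-M)\Psi=0$ reads~\cite{Castro}
\begin{equation}
 \nabla_\mu W_\nu-\nabla_\nu W_\mu=-\sigma M\epsilon_{\mu\nu\rho}W^\rho ,
 \label{eq:sd}
\end{equation}
with signature $(+,-,-)$ and $\epsilon_{012}=1$ in an orthonormal frame.

We consider smooth metrics on $\mathbb R\times\Sigma$ of the form
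\begin{equation}
 ds^2=\theta^2-h,\qquad \theta=N(dt+\alpha).
 \label{eq:metric}
\end{equation}
Here $\Sigma$ is a connected oriented surface without boundary, and the Riemannian metric $h$, the redshift factor $N>0$, and the real one-form $\alpha$ do not depend on $t$. Throughout we assume
\begin{equation}
 h\ \text{is complete},\qquad |v|<1\ \text{everywhere},\quad v\equiv N\alpha .
 \label{eq:hyp}
\end{equation}
The second condition says that the slices $t=\mathrm{const}$ are spacelike. Norms, the area form $\vol$, and the Hodge star ($*e^1=e^2$, $*e^2=-e^1$) refer to $h$. The product defined by $X\wedge *Y=\langle X,Y\rangle\vol$ is complex bilinear. The gravitomagnetic field is $B=*d\alpha$.

Write the one-form $W_\mu dx^\mu$ as $e^{-i\omega t}(\Phi\,\theta+A)$, where the master variable $\Phi$ is a function and $A$ is a one-form on $\Sigma$. With $D=d+i\omega\,\alpha\wedge$, Eq.~\eqref{eq:sd} becomes
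\begin{equation}
 -N^{-1}\theta\wedge\bigl[D(N\Phi)+i\omega A\bigr]+(NB\Phi+*DA)\,\vol
 =-\sigma M\,(\theta\wedge *A+\Phi\,\vol),
 \label{eq:twoform}
\end{equation}
that is,
\begin{subequations}
\label{eq:system}
\begin{align}
 D(N\Phi)+i\omega A&=\sigma MN\,{*A},\label{eq:sysa}\\
 *DA&=-(\sigma M+NB)\,\Phi .\label{eq:sysb}
\end{align}
\end{subequations}
For the static wormhole this is the radial system of Ref.~\cite{Castro}. The circular components of a one-form are $A_s=\frac12(A-is\,{*A})$, with $s=\pm1$. They are mutually orthogonal and satisfy $*A_s=isA_s$. Writing $D_s\Phi=(D\Phi)_s$, Eq.~\eqref{eq:sysa} splits into
\begin{equation}
 D_s(N\Phi)=-i(\omega-s\sigma MN)A_s .
 \label{eq:circ}
\end{equation}

For real $\omega$, the system has two discrete symmetries,
\begin{equation}
 (\omega,\Phi,A)\to(-\omega,\bar\Phi,\bar A),\qquad
 (\sigma,\alpha,\Phi,A)\to(-\sigma,-\alpha,-\bar\Phi,\bar A).
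 \label{eq:sym}
\end{equation}
The first lets us restrict attention to positive frequencies. The second shows that the twins are degenerate whenever $\alpha=0$, even if the geometry has no reflection isometry.

\section{Mass gap and exceptional sector}
\label{sec:gap}

\subsection{Energy--charge identity and its equality case}
\label{sec:bound}

We call a nonzero smooth solution of Eq.~\eqref{eq:system} a bound state if $\int(1+N)(|\Phi|^2+|A|^2)\,\vol<\infty$. Its frequency is allowed to be complex for the moment.

Let $Z=A+\Phi v$ be the restriction of $W$ to the slice $t=0$. Rewriting Eq.~\eqref{eq:sysa} and restricting Eq.~\eqref{eq:twoform} to the slice gives the equivalent system
\begin{subequations}
\begin{align}
 \mathcal R\equiv d(N\Phi)+i\omega Z-\sigma MN\,{*A}&=0,\label{eq:evol}\\
 *dZ+\sigma M\bigl(\Phi+\langle v,A\rangle\bigr)&=0.\label{eq:constraint}
\end{align}
\end{subequations}
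For two configurations that obey the constraint \eqref{eq:constraint}, define
\begin{equation}
 \mathcal E(Z',Z)=\bar\Phi'\Phi+\langle\bar A',A\rangle
 +\bar\Phi'\langle v,A\rangle+\Phi\langle v,\bar A'\rangle,
 \qquad
 \mathcal Q(Z',Z)\,\vol=i\sigma\,\bar Z'\wedge Z .
\end{equation}
Up to normalization, $E=\int N\mathcal E\,\vol$ and $Q=\int\mathcal Q\,\vol$ are the Killing energy and the DKP charge. We have $\bar Z'\wedge d(N\Phi)=N\Phi\,d\bar Z'-d(N\Phi\bar Z')$. Eliminating $d\bar Z'$ by the constraint gives
\begin{equation}
 \bar Z'\wedge\mathcal R
 =\sigma\bigl[\omega\,\mathcal Q(Z',Z)-MN\,\mathcal E(Z',Z)\bigr]\vol-d(N\Phi\bar Z').
 \label{eq:identity}
\end{equation}

Now set $Z'=Z$. Since $A=-i\sum_s s\,{*A_s}$ and $\bar Z\wedge Z=\bar A\wedge A+v\wedge(\bar\Phi A-\Phi\bar A)$, the densities are
\begin{equation}
 \mathcal E=\rho_\sigma+\rho_{-\sigma},\qquad
 \mathcal Q=\rho_\sigma-\rho_{-\sigma},\qquad
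 \rho_s=\tfrac12|\Phi|^2+|A_s|^2+2\re\bigl(\bar\Phi\langle v,A_s\rangle\bigr).
 \label{eq:rho}
\end{equation}
Because $v$ is real and $A_s$ is proportional to $e^1-ise^2$, one has $|\langle v,A_s\rangle|=|v||A_s|/\sqrt2$. Together with $\sqrt2|\Phi||A_s|\le\frac12|\Phi|^2+|A_s|^2$, this yields
\begin{equation}
 \rho_s\ge(1-|v|)\left(\tfrac12|\Phi|^2+|A_s|^2\right).
 \label{eq:positive}
\end{equation}

For a bound state, $\mathcal R=0$ and $N\Phi\bar Z$ is integrable. Completeness provides compactly supported cutoffs $\chi_R\uparrow1$ with $|d\chi_R|\le1/R$. Multiplying Eq.~\eqref{eq:identity} by $\chi_R$, integrating, and letting $R\to\infty$ gives $\omega Q=ME$. Since $E>0$ and $Q$ is real, $\omega$ is real and nonzero. Taking $\omega>0$, the same relation reads
\begin{equation}
 \int(\omega-MN)\,\rho_\sigma\,\vol=\int(\omega+MN)\,\rho_{-\sigma}\,\vol .
 \label{eq:sumrule}
\end{equation}

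Let $N_0=\inf N$. If $\omega\le MN_0$, the left side is nonpositive and the right side is nonnegative. Hence $\rho_{-\sigma}\equiv0$, and Eq.~\eqref{eq:positive} gives $\Phi\equiv0$.

Next, take any bound state with $\omega>0$ and $\Phi\equiv0$. Equations~\eqref{eq:circ} and \eqref{eq:sysb} give $A=A_\sigma$, $(\omega-MN)A=0$, and $DA=0$. For a circular form, $DA=0$ is a Cauchy--Riemann equation with a zeroth-order term, which can be removed locally by a nonvanishing factor. The zeros of $A$ are therefore isolated, so $N\equiv\omega/M$. Thus $A$ belongs to
\begin{equation}
 \mathcal H_\sigma=\bigl\{A\in L^2:\ *A=i\sigma A,\ \ dA+iM\,v\wedge A=0\bigr\}.
 \label{eq:H}
\end{equation}
Conversely, for constant $N$, every element of $\mathcal H_\sigma$ solves Eq.~\eqref{eq:system} with $\Phi=0$ and $\omega=MN$. We have proved the following.

\emph{Under the conditions \eqref{eq:hyp}, every bound state has a real frequency and}
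\begin{equation}
 |\omega|\ge M\inf_\Sigma N .
 \label{eq:gap}
\end{equation}
\emph{Equality holds if and only if $\Phi\equiv0$. This requires $N$ to be constant, and the positive-frequency states attaining the bound are then exactly the nonzero elements of $\mathcal H_\sigma$.}

No bound on $B$ or on the curvature was used. Section~\ref{sec:exceptional} shows that the constant $1$ in the condition $|v|<1$ cannot be increased.

\subsection{Number of exceptional states}
\label{sec:count}

Set $N=1$, so that $v=\alpha$, and let $n_\sigma=\dim\mathcal H_\sigma$. In two dimensions the star and the $L^2$ norm of one-forms are conformally invariant, so $n_\sigma$ depends on $h$ only through its conformal class.

Suppose that $\Sigma$ has genus $g$ and finitely many ends, and that $B$ has compact support. Conformally, $\Sigma$ is a closed Riemann surface $\bar\Sigma$ with finitely many points and closed disks removed. An end with metric $d\nu^2+f^2(\nu)d\varphi^2$ is a puncture if $\int^\infty d\nu/f$ diverges, as for flat and conical ends. It corresponds to a removed disk if the integral converges, as for hyperbolic funnels. To each end we assign
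\begin{equation}
 J_j=\frac1{2\pi}\oint_j\alpha,\qquad\text{so that}\qquad 2\pi\sum_jJ_j=\int B\,\vol,
\end{equation}
where the loops are oriented as the boundary of a large compact region.

We adapt the argument of Ref.~\cite{AC}. By Eq.~\eqref{eq:sym} it suffices to treat $\sigma=-1$. Then $A$ has type $(1,0)$ and obeys $(\bar\partial+iM\alpha^{0,1}\wedge)A=0$. It is a holomorphic section of $K\otimes L$, where $K$ is the canonical bundle and $L$ is the trivial line bundle with holomorphic structure $\bar\partial+iM\alpha^{0,1}$.

Near a puncture $P_j$, with local coordinate $z$ vanishing there, we have $\alpha=-J_j\,d\arg z+d\chi$ with $\chi$ real and single valued. The function
\begin{equation}
 \varepsilon_j=e^{-iM\chi}|z|^{-MJ_j}
\end{equation}
is then a holomorphic frame of $L$, and we use it to extend $L$ across $P_j$. Since $\varepsilon_j$ has winding number zero, the extended bundle is topologically trivial. Write $A=G(z)\,\varepsilon_j\,dz$ and expand $G$ in a Laurent series. Its terms are orthogonal on circles, and $z^{-n}$ gives a square-integrable form exactly when $n+MJ_j<1$, that is, $n\le\lceil-MJ_j\rceil$. Normalizability at the punctures therefore means that $A$ is a holomorphic section of $K\otimes\mathcal L$, where $\mathcal L=L\bigl(\sum_j\lceil-MJ_j\rceil P_j\bigr)$.

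If no disk is removed, we apply the Riemann--Roch theorem~\cite{Forster},
\begin{equation}
 h^0(K\otimes\mathcal L)=g-1+\deg\mathcal L+h^0(\mathcal L^{-1}),
\end{equation}
where $h^0$ is the dimension of the space of holomorphic sections. The last term vanishes if $\deg\mathcal L>0$. On the sphere, $h^0(K\otimes\mathcal L)=\max(\deg\mathcal L-1,0)$.

If disks are removed, a phase change of $A$ brings $\alpha$ to a constant multiple of $d\arg z$ on a collar of each disk. Then $\mathcal L$ extends to the noncompact surface obtained from $\bar\Sigma$ by removing slightly smaller disks. On a noncompact Riemann surface every holomorphic line bundle is trivial and the holomorphic functions form an infinite-dimensional space~\cite{Forster}. All the resulting sections of $K\otimes\mathcal L$ are square integrable on $\Sigma$, because they are smooth up to the boundaries of the original disks.

Restoring $\sigma$, we obtain the count. \emph{If some end corresponds to a removed disk, then $n_+=n_-=\infty$. Otherwise}
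\begin{equation}
 n_\sigma=g-1+m_\sigma+h^0(\mathcal L_\sigma^{-1}),\qquad
 m_\sigma=\sum_j\lceil\sigma MJ_j\rceil ,
 \label{eq:count}
\end{equation}
\emph{where $\mathcal L_\sigma$ is the bundle constructed above from $-\sigma\alpha$. In particular, $n_\sigma=g-1+m_\sigma$ if $m_\sigma>0$, and $n_\sigma=\max(m_\sigma-1,0)$ if $g=0$.}

The branch of Ref.~\cite{Castro} is thus produced by the funnels. It remains infinitely degenerate, at exactly $\omega=M$, after any compact deformation of $h$, addition of handles, or localized rotation compatible with Eq.~\eqref{eq:hyp}. If all ends are flat and $\alpha=0$, then $\mathcal L_\sigma$ is trivial and $n_\pm=g$. The static Ellis wormhole, $f=\sqrt{\nu^2+b^2}$, therefore has no exceptional state. Now give it the rotation $\alpha=J\tau(\nu)\,d\varphi$, where $0<J<b$ and $\tau$ increases from $-1$ to $1$ over a finite interval. Equation~\eqref{eq:count} gives
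\begin{equation}
 n_+=2\lceil MJ\rceil-1,\qquad n_-=0 .
\end{equation}
An arbitrarily weak rotation of this kind binds an exceptional state in one twin and none in the other.

\subsection{Nonconstant redshift}
\label{sec:redshift}

When $N$ varies, the bound \eqref{eq:gap} is not attained. To follow the exceptional states in this case, assume $N_0>0$, $N_1\equiv\sup N<\infty$, and $\sup|v|<1$. Let $X$ be the space of one-forms $Z\in L^2$ with $dZ\in L^2$. The constraint \eqref{eq:constraint} determines
\begin{equation}
 \Phi=-\frac{\sigma M^{-1}\,{*dZ}+\langle v,Z\rangle}{1-|v|^2},\qquad A=Z-\Phi v .
\end{equation}
By Eq.~\eqref{eq:positive}, $E$ is equivalent to $\|Z\|^2+\|dZ\|^2$ and makes $X$ a Hilbert space. Smooth compactly supported forms are dense in $X$, by cutoff and mollification. Since $|Q|\le E/N_0$, the relation $Q(Z',Z)=E(Z',\mathcal KZ)$ defines a bounded self-adjoint operator $\mathcal K$.

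Equation~\eqref{eq:identity} shows that $\mathcal KZ=(M/\omega)Z$ is equivalent to $\mathcal R=0$ in the sense of distributions. Such solutions are smooth by elliptic regularity. Indeed, Eqs.~\eqref{eq:evol} and \eqref{eq:constraint}, together with $d\mathcal R=0$, express $d\Phi$, $dA$, and $d{*A}$ algebraically in terms of $\Phi$ and $A$. Thus $\mathcal K$ is $M$ times the inverse frequency operator, and the lowest positive frequencies are described by the min--max values~\cite{RS}
\begin{equation}
 \omega_j=\inf_V\ \max_{0\ne Z\in V}\frac{M\,E(Z,Z)}{Q(Z,Z)},\qquad j=1,2,\dots,
\end{equation}
where $V$ runs over the $j$-dimensional subspaces on which $Q$ is positive definite.

At fixed $h$ and $v$, none of $X$, $Q$, and $\mathcal E$ depends on $N$. If a superscript $(1)$ refers to $N=1$, then $N_0E^{(1)}\le E\le N_1E^{(1)}$. Also $E^{(1)}\ge Q$, with equality on $\mathcal H_\sigma$. Therefore
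\begin{equation}
 N_0\,\omega_j^{(1)}\le\omega_j\le N_1\,\omega_j^{(1)},
 \qquad\text{and}\qquad
 MN_0\le\omega_j\le MN_1\quad\text{for } j\le\dim\mathcal H_\sigma .
 \label{eq:band}
\end{equation}

We apply this to $h=d\nu^2+f^2d\varphi^2$ with $f=b\cosh(\nu/a)$, $v=0$, and an arbitrary profile $N(\nu)$. Fix the angular number $\ell$. In this sector $\mathcal H_\sigma$ is one dimensional, as Eq.~\eqref{eq:zero} below shows. Let $\omega_0^2=M^2+1/(4a^2)$. For compactly supported $\zeta$, the substitution $\zeta=f^{-1/2}\tilde\zeta$ produces the potential $[1+\sech^2(\nu/a)]/(4a^2)$, so $\|\zeta\|\le2a\|d\zeta\|$.

Use the orthogonal decomposition $Z=Z_e+Z_c+Z_\sigma^h+Z_{-\sigma}^h$, where $Z_e$ and $Z_c$ are $L^2$ limits of forms $d\zeta$ and $*d\zeta$, and $Z^h_{\pm\sigma}\in\mathcal H_{\pm\sigma}$. Integration by parts gives $|(*d\zeta,Z_c)|\le\|\zeta\|\|dZ\|\le2a\|d\zeta\|\|dZ\|$, and hence $\|Z_c\|\le2a\|dZ\|$. Moreover $Q=(Z,-i\sigma\,{*Z})$, and the star exchanges the exact and coexact subspaces. When $Z^h_\sigma=0$ it follows that
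\begin{equation}
 E^{(1)}=\|Z\|^2+\frac{\|dZ\|^2}{M^2}
 \ge\|Z_e\|^2+\frac{\omega_0^2}{M^2}\|Z_c\|^2
 \ge\frac{2\omega_0}{M}\|Z_e\|\|Z_c\|\ge\frac{\omega_0}{M}\,Q .
\end{equation}
Every two-dimensional subspace of the sector contains such a $Z\neq0$, so $\omega_2^{(1)}\ge\omega_0$. Equation~\eqref{eq:band} then gives $\omega_1\le MN_1$ and $\omega_2\ge\omega_0N_0$. When $\omega_1<\omega_2$, the min--max principle makes $M/\omega_1$ a simple isolated eigenvalue of $\mathcal K$. \emph{Thus, whenever}
\begin{equation}
 \frac{N_1}{N_0}<\sqrt{1+\frac1{4M^2a^2}},
 \label{eq:persist}
\end{equation}
\emph{each twin has, for every $\ell$, exactly one bound state with $0<\omega<\omega_0N_0$, and its frequency lies in $[MN_0,MN_1]$.}

\section{Darboux factorization without spatial symmetry}
\label{sec:darboux}

We return to $N=1$, with arbitrary $h$ and $\alpha$. Let $D^\dagger=-{*D*}$ on one-forms, which is the formal adjoint of $D$ for real $\omega$, and let $\Delta=D^\dagger D$. From $*DD\Phi=i\omega B\Phi$ and $A_s=-is\,{*A_s}$ we obtain
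\begin{equation}
 2D^\dagger D_s=\Delta+s\omega B,\qquad *DA_s=isD^\dagger A_s .
 \label{eq:weitz}
\end{equation}
Put $Y_s=2iD^\dagger A_s$. Applying $D^\dagger$ to Eq.~\eqref{eq:circ}, and rewriting Eq.~\eqref{eq:sysb}, gives
\begin{equation}
 (\Delta+s\omega B)\Phi=-(\omega-s\sigma M)Y_s,\qquad
 Y_+-Y_-=-2(\sigma M+B)\Phi .
\end{equation}
Subtracting the two cases of the first relation and using the second yields $Y_++Y_-=-2\omega\Phi$. For every $\omega$ and either $s$, we therefore have the closed pair
\begin{equation}
 D_s\Phi=-i(\omega-s\sigma M)A_s,\qquad
 2D^\dagger A_s=i(\omega+s\sigma M+sB)\Phi .
 \label{eq:pair}
\end{equation}
Eliminating one variable or the other gives the master and circular equations,
\begin{align}
 (\Delta+\sigma MB)\Phi&=(\omega^2-M^2)\Phi,\label{eq:master}\\
 2D_s\!\left[\frac{D^\dagger A_s}{\omega+s\sigma M+sB}\right]&=(\omega-s\sigma M)A_s,
 \label{eq:partner}
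\end{align}
the latter wherever the denominator is nonzero. The term $\sigma MB$ distinguishes the twins. For constant $B$ it is a mass shift of the kind found in Refs.~\cite{PSS,Warped}.

Conversely, suppose that Eq.~\eqref{eq:pair} holds for one value of $s$ and that $\omega\ne-s\sigma M$. Define $A_{-s}=iD_{-s}\Phi/(\omega+s\sigma M)$. Equations~\eqref{eq:weitz} and \eqref{eq:master} then give the pair for $-s$, and the two pairs together give Eq.~\eqref{eq:system}. The same calculation shows that, for $\omega^2\ne M^2$, any solution of Eq.~\eqref{eq:master} generates a DKP solution through $A_s=iD_s\Phi/(\omega-s\sigma M)$. \emph{Hence the master equation is equivalent to the DKP system for $\omega^2\neq M^2$, and the pair \eqref{eq:pair} with $s=\sigma$ is equivalent to it for all $\omega\ne-M$, including the exceptional frequency $\omega=M$.}

To compare scattering data, take real $\omega$ with $\omega^2>M^2$. The first equation of the pair gives
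\begin{equation}
 2(\omega-s\sigma M)\re(\bar\Phi A_s)=-\im(\bar\Phi D\Phi)+\tfrac s2\,{*d|\Phi|^2}.
\end{equation}
After applying the star, the last term is exact. For every closed curve $C$, therefore,
\begin{equation}
 \oint_C{*\im(\bar\Phi D\Phi)}
 =-2(\omega-s\sigma M)\oint_C{*\re(\bar\Phi A_s)}
 =-\frac{\omega^2-M^2}{\omega}\oint_C{*\re(\bar\Phi A)} .
 \label{eq:flux}
\end{equation}
Up to normalization, the three integrals are the master flux, the conserved flux of Eq.~\eqref{eq:partner}, and the energy flux of the vector field. The identity needs a solution only near $C$, so it applies separately to incident, reflected, and transmitted waves in any end. \emph{All probabilities defined as ratios of these fluxes agree in the master, circular, and full DKP descriptions}, even when angular channels mix.

\section{Rotating wormhole and spectral data}
\label{sec:wormhole}

\subsection{Radial system and exceptional sector}
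\label{sec:exceptional}

Consider the prescribed background
\begin{equation}
 ds^2=\bigl(dt+\lambda b\sinh x\,d\varphi\bigr)^2-d\nu^2-f^2d\varphi^2,
 \qquad f=b\cosh x,\qquad x=\nu/a .
 \label{eq:rot}
\end{equation}
It is locally of G\"odel type and reduces to the wormhole of Refs.~\cite{Castro,AP477} at $\lambda=0$. Since $|v|=|\lambda\tanh x|$, the conditions \eqref{eq:hyp} hold for $|\lambda|<1$, which we assume unless stated otherwise. The field $B=\lambda/a$ is constant, so this case lies outside the count of Sec.~\ref{sec:count}. We use the dimensionless quantities
\begin{equation}
 \mu=Ma,\qquad w=\omega a,\qquad p=\lambda w,\qquad q=\ell a/b,
\end{equation}
and separate variables as
\begin{equation}
 \Phi=\frac{e^{i\ell\varphi}}{\sqrt f}\,F(x),\qquad
 A_s=\frac{e^{i\ell\varphi}}{2\sqrt f}\,u_s(x)\,(d\nu-isf\,d\varphi).
\end{equation}
With $S_s=(\frac12+sp)\tanh x+sq\sech x$, the pair \eqref{eq:pair} becomes
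\begin{equation}
 (\partial_x-S_s)F=-i(w-s\sigma\mu)\,u_s,\qquad
 (\partial_x+S_s)u_s=-i(w+s\sigma\mu+s\lambda)\,F .
 \label{eq:radial}
\end{equation}
Normalizability is square integrability of $F$ and $u_\pm$ in $x$.

By Sec.~\ref{sec:bound}, a bound state at $\omega=M$ has $F=u_{-\sigma}=0$. Equation~\eqref{eq:radial} then fixes, up to a constant factor,
\begin{equation}
 u_\sigma^{(0)}=(\cosh x)^{-1/2-\sigma\lambda\mu}\,e^{-\sigma q\gd x},
 \qquad \gd x=\int_0^x\sech y\,dy .
 \label{eq:zero}
\end{equation}
Since $\gd x$ is bounded, \emph{the exceptional branch has one state for every $\ell$ if}
\begin{equation}
 \sigma\lambda Ma>-\tfrac12,
 \label{eq:critical}
\end{equation}
\emph{and is empty otherwise.} For $Ma>1/2$, one twin therefore loses the whole branch at $|\lambda|=1/(2Ma)$.

Past this point the master reduction fails in the opposite way. The function $F=1/u^{(0)}_\sigma$ satisfies $D_\sigma\Phi=0$, so it solves Eq.~\eqref{eq:master} at $\omega=M$ by Eq.~\eqref{eq:weitz}. It is normalizable precisely when $\sigma\lambda\mu<-1/2$. However, no DKP bound state at this frequency has $\Phi\ne0$. The master equation thus omits an infinite family of true states below the critical rotation and contains an infinite family of spurious ones above it.

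The same metric shows that the hypothesis $|v|<1$ is optimal. Take $|\lambda|>1$ and $\sigma\lambda<0$. At $w=|\lambda|-\mu$, Eq.~\eqref{eq:radial} with $s=\sigma$ is solved by $u_\sigma=0$ and $F=(\cosh x)^{1/2-|\lambda|w}e^{\sigma q\gd x}$. The remaining component $u_{-\sigma}$ is $F$ times a bounded function. For $\mu$ in the nonempty interval $|\lambda|/2<\mu<|\lambda|-1/(2|\lambda|)$, this is a bound state with $0<\omega<M$, in violation of Eq.~\eqref{eq:gap}.

\subsection{Scattering data}

Eliminating $u_s$ from Eq.~\eqref{eq:radial} gives
\begin{equation}
 -F''+\left[\left(q^2-p^2+\tfrac14\right)\sech^2x+2pq\sech x\tanh x\right]F=k^2F,
 \label{eq:scarf}
\end{equation}
where
\begin{equation}
 k^2=(1-\lambda^2)w^2-\mu^2-\sigma\lambda\mu-\tfrac14 .
 \label{eq:k}
\end{equation}
Waves propagate for $\omega^2>\omega_{\mathrm{th},\sigma}^2$, with
\begin{equation}
 \omega_{\mathrm{th},\sigma}^2=M^2+\frac{\left(\frac12+\sigma\lambda Ma\right)^2}{a^2(1-\lambda^2)} .
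 \label{eq:threshold}
\end{equation}
The threshold touches $M$ exactly when the exceptional branch disappears. For $\lambda\ne0$ the two thresholds differ, and only one twin propagates between them.

At fixed frequency, Eq.~\eqref{eq:scarf} has the Scarf~II potential $(\mathsf B^2-\mathsf A^2-\mathsf A)\sech^2x+\mathsf B(2\mathsf A+1)\sech x\tanh x$, with $\mathsf A=p-\frac12$ and $\mathsf B=q$. For the solution that behaves as $e^{ikx}+r_0e^{-ikx}$ on the left and $t_0e^{ikx}$ on the right, the known amplitude~\cite{KS} is
\begin{equation}
 t_0=\frac{\Gamma(\frac12-p-ik)\,\Gamma(\frac12+p-ik)\,
 \Gamma(\frac12+iq-ik)\,\Gamma(\frac12-iq-ik)}
 {\Gamma(-ik)\,\Gamma(1-ik)\,\Gamma(\frac12-ik)^2}.
 \label{eq:t}
\end{equation}
Since $S_s\to\pm(\frac12+sp)$ as $x\to\pm\infty$, the map \eqref{eq:radial} gives the circular amplitude
\begin{equation}
 t_s=\frac{ik-\frac12-sp}{ik+\frac12+sp}\;t_0 .
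 \label{eq:ts}
\end{equation}
The prefactor has unit modulus for propagating waves, in agreement with Eq.~\eqref{eq:flux}.

By the reflection formula, the squared moduli of the first and second pairs of gamma functions in the numerator of Eq.~\eqref{eq:t} are $2\pi^2/(\cosh2\pi k+\cos2\pi p)$ and $2\pi^2/(\cosh2\pi k+\cosh2\pi q)$. That of the denominator is $4\pi^4/\sinh^22\pi k$. The transmission probability of the DKP field is therefore
\begin{equation}
 T_{\sigma,\ell}(\omega)=
 \frac{\sinh^22\pi k}
 {\bigl[\cosh2\pi k+\cos(2\pi\lambda a\omega)\bigr]\bigl[\cosh2\pi k+\cosh(2\pi a\ell/b)\bigr]} .
 \label{eq:T}
\end{equation}
At $\lambda=0$ this is the result of Refs.~\cite{Castro,AP477}. Rotation adds a term that oscillates with frequency and makes $T$ depend on $\sigma$ through $k$.

\subsection{Quasinormal modes and bound-state poles}

QNMs are poles of $t_0$, continued along the curve \eqref{eq:k} to $\im k<0$. As in Ref.~\cite{Castro}, the frequency is chosen on the branch connected to real scattering, where $\re w$ and $\re k$ have the same sign. The denominator of Eq.~\eqref{eq:t} is finite and nonzero unless $2ik$ is a nonnegative integer. Away from these points, which we do not analyze, the poles are exactly those of the numerator.

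The gamma functions containing $q$ have poles at $k=\pm|q|-i(n+\frac12)$, with $n=0,1,\dots$. For $\ell\ne0$ they give the frequencies $\Omega_{n\ell\sigma}$ and $-\Omega_{n\ell\sigma}^*$, where
\begin{equation}
 \Omega_{n\ell\sigma}^2=\omega_{\mathrm{th},\sigma}^2
 +\frac1{1-\lambda^2}\left[\frac{|\ell|}b-\frac ia\left(n+\frac12\right)\right]^2,
 \qquad \re\Omega_{n\ell\sigma}>0>\im\Omega_{n\ell\sigma}.
\end{equation}
These continue the static QNMs. Their twin splitting is the same for all $n$ and $\ell$,
\begin{equation}
 \Omega_{n\ell,+}^2-\Omega_{n\ell,-}^2=\frac{2\lambda M}{a(1-\lambda^2)} .
 \label{eq:split}
\end{equation}

The gamma functions containing $p$ have poles at $k=-i(n+\frac12-\eta\lambda w)$, with $\eta=\pm1$. Substitution into Eq.~\eqref{eq:k} gives $w^2-(2n+1)\eta\lambda w+n(n+1)-\mu^2-\sigma\lambda\mu=0$, so that
\begin{equation}
 w=\eta\lambda\left(n+\tfrac12\right)\pm\sqrt{d_n},\qquad
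 d_n=\left(\mu+\tfrac12\sigma\lambda\right)^2-(1-\lambda^2)\,n(n+1).
 \label{eq:second}
\end{equation}
For all sufficiently large $n$ one has $d_n<0$, and the damped root is
\begin{equation}
 a\omega=\eta\lambda\left(n+\tfrac12\right)-i\sqrt{|d_n|},\qquad
 k=\eta\lambda\sqrt{|d_n|}-i(1-\lambda^2)\left(n+\tfrac12\right).
 \label{eq:new}
\end{equation}
For $\lambda\ne0$ the two real parts are nonzero and have the same sign. Equation~\eqref{eq:new} is therefore a second family of QNMs, again paired as $(\omega,-\omega^*)$, whose frequencies depend on neither $\ell$ nor $b$. It is absent from the static amplitude because at $p=0$ the corresponding gamma functions cancel against the denominator.

Finally, a bound state with $\omega^2\ne M^2$ has real frequency and $F\not\equiv0$, by Sec.~\ref{sec:bound}. The potential in Eq.~\eqref{eq:scarf} decays exponentially, so $F$ is normalizable exactly at a pole of $t_0$ with $k$ on the positive imaginary axis. The components $u_\pm$ are then normalizable as well. Only the gamma functions containing $p$ have such poles. \emph{The bound states are thus the exceptional states \eqref{eq:zero} and their conjugates, when Eq.~\eqref{eq:critical} holds, together with one state for each $\ell$ at every real root of Eq.~\eqref{eq:second} with $\eta\lambda w>n+\frac12$ and $w^2\neq\mu^2$.} The latter are vector counterparts of the Landau levels of G\"odel-type spaces~\cite{Landau}.

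The excluded root $w=\mu$, which occurs for $n=0$ and $\eta=-\sigma$, is the spurious level of Sec.~\ref{sec:exceptional}. The circular amplitude corrects both defects of the master amplitude. At $w=\mu$ and $k=i|\frac12+\sigma\lambda\mu|$, the prefactor of $t_\sigma$ in Eq.~\eqref{eq:ts} has a pole when $\sigma\lambda\mu>-\frac12$, which supplies the missing state. It has a zero when $\sigma\lambda\mu<-\frac12$, which removes the spurious one.

\section{Conclusions}
\label{sec:conclusions}

The exceptional DKP states are those that saturate the inequality $|\omega|\ge M\inf N$, which holds on every stationary background satisfying Eq.~\eqref{eq:hyp}. They are also the only bound states with vanishing master variable. For localized rotation, their number is infinite in the presence of a funnel and is given by Eq.~\eqref{eq:count} when all ends are punctures. The branch found in Ref.~\cite{Castro} is one instance of this classification, and it persists under any axisymmetric redshift obeying Eq.~\eqref{eq:persist}.

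For constant redshift, the Darboux pair and the equality of scattering probabilities require neither axial symmetry nor a static metric. The degeneracy of the twins, by contrast, is lifted by rotation. In the wormhole \eqref{eq:rot} the twins have different thresholds, transmission probabilities, and QNMs, and one of them can lose its exceptional branch altogether.

Our assumptions exclude horizons and ergoregions, and we have not obtained a scalar master equation for nonconstant $N$. The fate of the individual exceptional levels when the redshift exceeds the range \eqref{eq:persist} also remains open.

\begin{thebibliography}{99}

\bibitem{DKP} R.J. Duffin, Phys. Rev. 54 (1938) 1114; N. Kemmer, Proc. R. Soc. Lond. A 173 (1939) 91; G. Petiau, Acad. R. Belg. Cl. Sci. M\'em. 16 (1936), no.~2.

\bibitem{Castro} L.B. Castro, Projected DKP spin-1 sectors in a $(2+1)$-dimensional static wormhole: Self-duality, helicity content, and spectral correspondence, arXiv:2611.19058.

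\bibitem{TPvN} P.K. Townsend, K. Pilch, P. van Nieuwenhuizen, Phys. Lett. B 136 (1984) 38.

\bibitem{AP477} Ann. Phys. 477 (2025) 169995; its results are quoted here from Ref.~\cite{Castro}.

\bibitem{Bal94} A.P. Balachandran, L. Chandar, E. Ercolessi, T.R. Govindarajan, R. Shankar, Maxwell--Chern--Simons electrodynamics on a disk, arXiv:cond-mat/9309051.

\bibitem{Carrion} M. Carri\'on-\'Alvarez, Loop quantization versus Fock quantization of $p$-form electromagnetism on static spacetimes, arXiv:math-ph/0412032.

\bibitem{PSS} D. Peralta-Salas, R. Slobodeanu, Energy minimizing Beltrami fields on Sasakian 3-manifolds, arXiv:1806.01164.

\bibitem{Warped} Quasi-normal modes of warped black holes and warped AdS/CFT correspondence, arXiv:0908.0057; Quasinormal modes and hidden conformal symmetry of warped dS$_3$ black hole, arXiv:1110.3991.

\bibitem{AC} Y. Aharonov, A. Casher, Phys. Rev. A 19 (1979) 2461.

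\bibitem{Fialova} M. Fialov\'a, Aharonov--Casher theorems for Dirac operators on manifolds with boundary and APS boundary condition, arXiv:2304.13373.

\bibitem{Bal26} G. Bal, Interface currents of magnetized differential systems: quantization and bulk-interface correspondence, arXiv:2611.29719.

\bibitem{GD} A. Guvendi, S. Gurtas Dogan, Gen. Relativ. Gravit. 56 (2024) 32.

\bibitem{Bogomolny} E.B. Bogomolny, Sov. J. Nucl. Phys. 24 (1976) 449.

\bibitem{Forster} O. Forster, Lectures on Riemann Surfaces, Springer, New York, 1981.

\bibitem{RS} M. Reed, B. Simon, Methods of Modern Mathematical Physics IV: Analysis of Operators, Academic Press, New York, 1978, Sec.~XIII.1.

\bibitem{KS} A. Khare, U.P. Sukhatme, J. Phys. A 21 (1988) L501; see also F. Cooper, A. Khare, U. Sukhatme, Phys. Rep. 251 (1995) 267.

\bibitem{Landau} A. Comtet, Ann. Phys. 173 (1987) 185; N. Drukker, B. Fiol, J. Sim\'on, JCAP 10 (2004) 012.

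\end{thebibliography}

\end{document}
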